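\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{geometry}
\usepackage{enumerate}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{conj}[prop]{Conjecture}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\newtheorem{exmp}[prop]{Example}
\newtheorem{rmk}[prop]{Remark}

\newcommand{\dem}{\noindent\textbf{Proof:} }
\newcommand{\prove}[1]{\noindent\textbf{Proof of #1:} }
\newcommand{\find}{\hfill $\blacksquare$\medskip}
\newcommand{\ot}{\otimes}
\newcommand{\id}{\mathrm{id}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\ov}{\overline}
\newcommand{\cten}{\,\square\,}
\newcommand{\HM}[1]{\mathcal{M}^H_{#1}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}

\begin{document}

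\title{Cohomology and simple partial comodules of Hopf algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{{\bf 2020 Mathematics Subject Classification}: Primary 16T05; Secondary 16T15, 16S35, 20C25.\\
{\bf Key words and phrases:} partial comodules, subcentral idempotents, partial cohomology, crossed products, coideal subalgebras.}

\begin{abstract}
Batista, Hautekiet, Saracco and Vercruysse constructed partial comodules from the subcentral idempotents of a Hopf algebra. They conjectured that the resulting objects are simple and that every finite-dimensional simple partial comodule is one of them. We decide both conjectures. For a Hopf algebra with bijective antipode, we classify the finite-dimensional simple partial comodules in terms of comodule algebras generated by a central idempotent. In the cocommutative case, over an algebraically closed field, these algebras are crossed products. Each simple partial comodule then has a cohomology class of degree two, and it comes from a subcentral idempotent exactly when this class is trivial. This gives a four-dimensional counterexample to the second conjecture over $\CC A_4$. We prove the first conjecture for weakly finite Hopf algebras with bijective antipode and for pointed Hopf algebras, and we disprove it in general, over every field.
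\end{abstract}

\maketitle

\section{Introduction}

Cocycles entered representation theory in 1904, when Issai Schur showed that the projective representations of a finite group are organized by what is now called its second cohomology group (see \cite{Kar}). Moss E. Sweedler carried this point of view to cocommutative Hopf algebras, whose second cohomology classifies crossed products \cite{Swe}. The same cocycles reappear in the classification of module categories by Victor Ostrik, for finite groups \cite{Ost}, and by Shlomo Gelaki, for group schemes \cite{Gel}.

Partial representations are a different enlargement of representation theory, which grew out of Ruy Exel's work on C*-algebras \cite{Ex}. Mikhailo Dokuchaev, Ruy Exel and Paolo Piccione described them for finite groups by means of a groupoid \cite{DEP}, and Dokuchaev and Natalia Zhukavets obtained the irreducible ones of finite degree from representations of subgroups \cite{DZ}. No cocycle occurs in these descriptions. After Stefaan Caenepeel and Kris Janssen defined partial actions of Hopf algebras \cite{CJ}, partial modules and partial comodules were introduced in \cite{ABV1} and \cite{ABCQV}, and the problem arose of finding the simple ones.

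An answer was proposed by Eliezer Batista, William Hautekiet, Paolo Saracco and Joost Vercruysse \cite{BHSV}. They start from an idempotent $e$ of a Hopf algebra $H$ which is central in the right coideal subalgebra $A_e$ that it generates. To each comodule $W$ over $H/HA_e^+$ they attach a partial $H$-comodule $W\cten He$. Their first conjecture says that $W\cten He$ is simple when $W$ is simple and $A_e$ is finite-dimensional. The second says that every finite-dimensional simple partial comodule has this form. They proved the first for finite group algebras. They proved the second for partial comodules of dimension one, when the antipode is bijective, and for duals of finite group algebras, and they checked it with a computer for the group algebras of $S_3$, $D_8$ and $Q_8$. For recent work on the one-dimensional theory, see \cite{CSHM}.

In this paper we decide both conjectures. Our approach has a parallel in the cohomology for partial Hopf actions of Batista, Alda Mortari and Mateus Teixeira \cite{BMT}, which builds on \cite{ABDP,DK}. There, a partial structure is encoded by commuting idempotents in a convolution algebra, and the crossed products supported on these idempotents are classified by a second cohomology group. This group can be nontrivial even for a partial action on the base field. We find that a partial comodule is likewise encoded by two commuting idempotents, and that they generate a comodule algebra. For $H=kG$, with $k$ algebraically closed, the algebra of a finite-dimensional simple partial comodule is precisely a partial crossed product of the base field. The construction of \cite{BHSV} reaches only the trivial cohomology class.

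The paper is arranged as follows. Section 2 contains the two conjectures and the results that we quote. In Section 3 we associate a comodule algebra to a partial comodule, adapting the dilations of \cite{ABV2}. This classifies the finite-dimensional simple partial comodules of any Hopf algebra with bijective antipode (Theorem \ref{classification}). It also proves the first conjecture when such a Hopf algebra is weakly finite or pointed (Theorem \ref{comparison}), in particular when it is finite-dimensional.

Section 4 contains our main result, Theorem \ref{main}. For a cocommutative Hopf algebra over an algebraically closed field, it lists all finite-dimensional simple partial comodules in cohomological terms and identifies the obstruction to the second conjecture. Example \ref{tetra} shows that this conjecture fails for $\CC A_4$, and Corollary \ref{small} shows that no smaller group gives a complex counterexample.

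In Section 5 we show that the first conjecture is false without a finiteness hypothesis, over every field (Theorem \ref{notsimple}). The counterexample lies in a finite-dimensional coideal subalgebra which is not a Frobenius algebra. Its construction follows an idea of Serge Skryabin \cite{Skr2}. Section 6 collects some remaining questions, and one technical proof is placed in the appendix.

\section{Mathematical preliminaries}

Throughout, $k$ is a field and $H$ is a Hopf algebra over $k$ with \emph{bijective antipode} $S$. We use Sweedler's notation, and $G(H)$ is the group of grouplike elements. A subspace of a comodule is \emph{costable} if it is a subcomodule. We say that $H$ is \emph{weakly finite} if $yz=1$ implies $zy=1$ in every matrix algebra $M_n(H)$. Finite-dimensional, commutative and Noetherian algebras have this property.

\begin{defi} \cite{ABCQV,BHSV}
A right \emph{partial $H$-comodule} is a vector space $M$ with a linear map $\rho:M\to M\ot H$, written $\rho(m)=m^{0}\ot m^{1}$, such that, for all $m\in M$,
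\begin{enumerate}
\item[(PC1)] $m^0\epsilon(m^1)=m$;
\item[(PC2)] $m^{00}\ot (m^{01})_{(1)}\ot (m^{01})_{(2)}S(m^1)=m^{000}\ot m^{001}\ot m^{01}S(m^1)$;
\item[(PC3)] $m^{00}\ot m^{01}S((m^1)_{(1)})\ot (m^1)_{(2)}=m^{000}\ot m^{001}S(m^{01})\ot m^1$.
\end{enumerate}
It is \emph{simple} if $M\neq0$ and the only subspaces $M'$ with $\rho(M')\subseteq M'\ot H$ are $0$ and $M$.
\end{defi}

If $M$ is finite-dimensional, then $\rho(m)=u(m\ot1)$ for a unique $u\in\End(M)\ot H$, the \emph{matrix} of $M$. Put $\ov u=(\id\ot S)(u)$, and let $u^{[i]}$ denote $u$ with its second leg placed in the $i$-th copy of $H$. Then (PC2) and (PC3) read
\begin{align}
(\id\ot\Delta)(u)\;\ov u^{[2]}&=u^{[1]}u^{[2]}\ov u^{[2]},\label{pc2}\\
u^{[1]}\;(\id\ot(S\ot\id)\Delta)(u)&=u^{[1]}\ov u^{[1]}u^{[2]}.\label{pc3}
\end{align}
The matrix $x$ of an ordinary comodule satisfies $(\id\ot\Delta)(x)=x^{[1]}x^{[2]}$ and $\ov x=x^{-1}$. By the \emph{coefficients} of a tensor $y\in E\ot H$ we mean the elements $(\id\ot f)(y)\in E$, for $f\in H^*$.

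\begin{defi} \cite{BHSV}
A nonzero idempotent $e\in H$ is \emph{subcentral} if it is central in the right coideal subalgebra $A_e$ that it generates. Let $\ov H_e$ be the quotient coalgebra $H/HA_e^+$, where $A_e^+=A_e\cap\ker\epsilon$. For a right $\ov H_e$-comodule $W$, the cotensor product $W\cten He$ over $\ov H_e$ is a partial $H$-comodule by
\[
w\ot y\longmapsto w\ot y_{(1)}e\ot y_{(2)} .
\]
\end{defi}

We call a partial comodule \emph{standard} if it is isomorphic to $W\cten He$ for some subcentral idempotent $e$ and some simple $W$. The two conjectures of \cite{BHSV} are stated there for arbitrary Hopf algebras.

\begin{conj}\label{conjA} \cite{BHSV}
If $e$ is subcentral, $A_e$ is finite-dimensional and $W$ is a simple right $\ov H_e$-comodule, then $W\cten He$ is a simple partial comodule.
\end{conj}

\begin{conj}\label{conjB} \cite{BHSV}
Every finite-dimensional simple partial comodule is standard.
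\end{conj}

Let $B$ be a right $H$-comodule algebra. We denote by $\HM B$ the category of \emph{Hopf modules}, that is, of right $B$-modules and right $H$-comodules $N$ with $\rho(nb)=n_{(0)}b_{(0)}\ot n_{(1)}b_{(1)}$. For example, $W\cten H$ is an object of $\HM{A_e}$ through its second factor. Right multiplication by $e$ is an idempotent $\ov H_e$-colinear map on $H$, so that $W\cten He=(W\cten H)e$.

\begin{thm}\label{quoted}
Let $A$ be a finite-dimensional right coideal subalgebra of $H$.
\begin{enumerate}
\item \cite[Theorem 6.1]{Skr1} If $H$ is weakly finite, then $A$ is a Frobenius algebra and $H$ is free as a left and as a right $A$-module.
\item \cite{Mas} If $H$ is pointed, then $H$ is free as a left and as a right $A$-module.
\item \cite[Theorem 1]{Tak2} If $H$ is faithfully flat as a left $A$-module, then $W\mapsto W\cten H$ is an equivalence from right $H/HA^+$-comodules to $\HM A$.
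\end{enumerate}
\end{thm}

The hypothesis in \cite{Mas} is that the monoid $A\cap G(H)$ be a group, which holds here because it is finite. We also need two elementary lemmas. Every Hopf module satisfies
\begin{equation}\label{inner}
nb_{(0)}\ot b_{(1)}=(n_{(0)}b)_{(0)}\ot S^{-1}(n_{(1)})(n_{(0)}b)_{(1)},
\end{equation}
since the right-hand side equals $n_{(0)}b_{(0)}\ot S^{-1}(n_{(2)})n_{(1)}b_{(1)}$.

\begin{lemma}\label{endo}
\begin{enumerate}
\item If $N\in\HM B$, then the annihilator of $N$ in $B$ is costable. So is the subalgebra $\{b\in B\ |\ N'b\subseteq N'\}$, for every subcomodule $N'\subseteq N$.
\item Let $N$ be a finite-dimensional comodule with matrix $x$. Then $E=\End(N)^{op}$ is a right comodule algebra by
\[
b\longmapsto(\id\ot S^{-1})\big(x^{-1}(b\ot1)x\big),
\]
and $N\in\HM E$. For any structure of an object of $\HM B$ on $N$, the action map $B\to E$ is colinear.
\end{enumerate}
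\end{lemma}

\dem Item (1) is read from (\ref{inner}). In (2), the map $b\mapsto x^{-1}(b\ot1)x$ is multiplicative, and it is a left coaction once its two legs are exchanged. Composing with $S^{-1}$ makes it a right coaction on the opposite algebra. Evaluated at $n\in N$, this coaction is the right-hand side of (\ref{inner}). This proves the last claim, and also gives
\[
n_{(0)}b_{(0)}\ot n_{(1)}b_{(1)}=(n_{(0)}b)_{(0)}\ot n_{(2)}S^{-1}(n_{(1)})(n_{(0)}b)_{(1)}=\rho(nb).
\]
\find

\begin{lemma}\label{annihilator}
If $J$ is a nonzero right coideal of $H$ and $hJ=0$, then $h=0$.
\end{lemma}

\dem For $y\in J$ we have $h\epsilon(y)=hy_{(1)}S(y_{(2)})=0$. Moreover $\epsilon(J)\ne0$, because $y=\epsilon(y_{(1)})y_{(2)}$. \find

The next two examples describe the cohomology groups used in Section 4.

\begin{exmp}\label{sweedler} \cite{Swe}
Let $L$ be a cocommutative Hopf algebra acting trivially on $k$, and let $\omega:L\ot L\to k$ be a normalized convolution invertible $2$-cocycle. The crossed product $k\#_\omega L$ is the right comodule $L$ with multiplication $a\cdot b=\omega(a_{(1)},b_{(1)})a_{(2)}b_{(2)}$. Two crossed products are isomorphic as comodule algebras exactly when their cocycles have the same class in $H^2(L,k)$. The automorphisms of the comodule algebra $k\#_\omega L$ are the maps $a\mapsto\nu(a_{(1)})a_{(2)}$, where $\nu$ runs over the group $H^1(L,k)$ of algebra maps $L\to k$.
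\end{exmp}

\begin{exmp}\label{partialfield} \cite[Section 2 and Subsections 3.4, 5.1]{BMT}
The partial actions of a group algebra $kG$ on $k$ correspond to the subgroups $K\le G$: the element $g\cdot1$ is $1$ for $g\in K$ and $0$ otherwise. The partial $n$-cochains are the units of the ideal of $\Hom((kG)^{\ot n},k)$ generated by the idempotent
\[
e_n(g_1,\ldots,g_n)=(g_1\cdot1)(g_1g_2\cdot1)\cdots(g_1\cdots g_n\cdot1),
\]
which is the characteristic function of $K^n$. Hence $H^n_{par}(kG,k)=H^n(K,k^\times)$. The partial crossed product $\underline{k\#_\omega kG}$ is the twisted group algebra $k\#_\omega kK$, regarded as a $kG$-comodule algebra.
\end{exmp}

\section{The associated comodule algebra of a partial comodule}

\subsection{A pair of commuting idempotents}

We first translate the dilations of partial modules \cite{ABV2} to finite-dimensional partial comodules. For $T\in\End(N)$, we write $T$ also for $T\ot1\in\End(N)\ot H$.

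\begin{defi}
Let $N$ be a finite-dimensional comodule with matrix $x$, and let $T\in\End(N)$ be an idempotent. The pair $(N,T)$ is \emph{admissible} if $T$ commutes with $xTx^{-1}$, or equivalently with $x^{-1}Tx$. An admissible pair is
\begin{enumerate}
\item \emph{minimal} if $TN$ generates the comodule $N$ and $\ker T$ contains no nonzero subcomodule;
\item \emph{irreducible} if $T\ne0$ and the only $T$-stable subcomodules are $0$ and $N$.
\end{enumerate}
\end{defi}

An irreducible pair is minimal, because any subspace containing $TN$ or contained in $\ker T$ is $T$-stable.

\begin{prop}\label{dilation}
\begin{enumerate}
\item If $(N,T)$ is admissible, then $TN$ is a partial comodule with matrix $TxT$.
\item Every finite-dimensional partial comodule arises in this way from a minimal pair, which is unique up to isomorphism.
\item For a minimal pair, $TN$ is simple if and only if $(N,T)$ is irreducible.
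\end{enumerate}
\end{prop}

\dem (1) Axiom (PC1) is clear. For $u=TxT$, the identities (\ref{pc2}) and (\ref{pc3}) become
\begin{align*}
Tx^{[1]}\,(xTx^{-1})^{[2]}\,T&=Tx^{[1]}\,T\,(xTx^{-1})^{[2]}\,T,\\
T\,(xTx^{-1})^{[1]}\,x^{[2]}T&=T\,(xTx^{-1})^{[1]}\,T\,x^{[2]}T,
\end{align*}
and both follow from admissibility.

(2) Let $M$ be a partial comodule with matrix $u$. Let $N_M$ be the subcomodule of $(M\ot H,\id\ot\Delta)$ generated by $\rho(M)$. It is finite-dimensional, and $T=\rho\circ(\id\ot\epsilon)$ is an idempotent on it with image $\rho(M)$. If we identify $M$ with $\rho(M)$, then $TxT=u$.

The images of the coefficients of $xT$ span $N_M$. The coefficients of $Tx$ have zero common kernel, since $(\id\ot\epsilon\ot\id)(\id\ot\Delta)$ is the identity. Thus the two conditions of minimality hold, and an element $y\in\End(N_M)\ot H$ is determined by $Tx^{[1]}y^{[2]}x^{[3]}T$. For $y=TxTx^{-1}$, this expression is
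\[
u^{[1]}u^{[2]}\cdot T(x^{[2]})^{-1}x^{[3]}T=u^{[1]}u^{[2]}\ov u^{[2]}u^{[3]},
\]
by (\ref{pc3}). For $y=xTx^{-1}T$, it is
\[
Tx^{[1]}x^{[2]}T\cdot\ov u^{[2]}u^{[3]}=u^{[1]}u^{[2]}\ov u^{[2]}u^{[3]},
\]
by (\ref{pc2}). Hence the pair is admissible.

Now let $(N,T')$ be any minimal pair with $T'N=M$. The map $n\mapsto T'n_{(0)}\ot n_{(1)}$ from $N$ to $M\ot H$ is colinear and restricts to $\rho$ on $M$. Its kernel is a subcomodule of $\ker T'$. By minimality it is an isomorphism onto $N_M$, and it intertwines $T'$ with $T$.

(3) Suppose that $TN$ is simple, and let $N'\ne0$ be a $T$-stable subcomodule. Then $TN'$ is a nonzero partial subcomodule, so $TN=TN'\subseteq N'$ and $N'=N$. Conversely, suppose that the pair is irreducible. Let $M'\neq0$ be a partial subcomodule of $TN$, and let $N'$ be the subcomodule that it generates. The space $TN'$ is spanned by the images of $M'$ under the coefficients of $TxT$, so $TN'=M'\subseteq N'$. Therefore $N'=N$ and $M'=TN$. \find

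\subsection{The classification}

\begin{defi}
A \emph{simple triple} $(B,e,N)$ consists of
\begin{enumerate}[(i)]
\item a finite-dimensional right $H$-comodule algebra $B$;
\item a nonzero central idempotent $e\in B$ which lies in no proper costable unital subalgebra;
\item a simple object $N$ of $\HM B$ which is faithful as a $B$-module.
\end{enumerate}
An isomorphism of triples is an isomorphism of comodule algebras which preserves the idempotents, together with a compatible isomorphism of Hopf modules.
\end{defi}

Here $N$ is finite-dimensional, since it is generated over $B$ by any nonzero finite-dimensional subcomodule. Condition (ii) says that $B$ is generated by the coefficients of $\rho(e)$.

\begin{thm}\label{classification}
The assignment
\[
(B,e,N)\longmapsto Ne,\qquad \rho(m)=m_{(0)}e\ot m_{(1)},
\]
is a bijection from the isomorphism classes of simple triples to the isomorphism classes of finite-dimensional simple partial $H$-comodules.
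\end{thm}

\dem By Proposition \ref{dilation}, it is enough to match simple triples with irreducible pairs.

Given a triple, Lemma \ref{endo} (2) identifies $B$ with a comodule subalgebra of $E=\End(N)^{op}$. Let $T\neq0$ be the image of $e$. The coefficients of $x^{-1}Tx$ are those of the coaction on $T$. They lie in $B$, so they commute with $T$, and $(N,T)$ is admissible. By Lemma \ref{endo} (1) and (ii), every $T$-stable subcomodule is a $B$-submodule. Hence the pair is irreducible.

Given an irreducible pair, let $B\subseteq E$ be the subalgebra generated by the coefficients of $x^{-1}Tx$. It is the smallest costable subalgebra containing $T$, and $T$ is central in it by admissibility. Then $(B,T,N)$ is a simple triple. The two constructions are inverse to each other. \find

We call $B$ the \emph{associated comodule algebra} of the simple partial comodule $Ne$. The presence of a generating central idempotent restricts it strongly.

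\begin{prop}\label{structure}
Let $(B,e,N)$ be a simple triple.
\begin{enumerate}
\item For every subcomodule $V\subseteq B$ we have $BV=VB$.
\item The algebra of coinvariants $B^{coH}$ is a field contained in the center of $B$.
\item If $H$ is weakly finite or pointed, then the only costable one-sided ideals of $B$ are $0$ and $B$.
\end{enumerate}
\end{prop}

\dem (1) For $b\in B$ we have
\[
b\ot1=\rho(b_{(0)})(1\ot S(b_{(1)}))=(1\ot S^{-1}(b_{(1)}))\rho(b_{(0)}).
\]
As $\rho(e)$ commutes with $\rho(B)$, it follows that
\begin{align*}
e_{(0)}b\ot e_{(1)}&=b_{(0)}e_{(0)}\ot b_{(1)}e_{(1)}S(b_{(2)}),\\
be_{(0)}\ot e_{(1)}&=e_{(0)}b_{(0)}\ot S^{-1}(b_{(2)})e_{(1)}b_{(1)}.
\end{align*}
Thus $CV=VC$, where $C$ is the space of coefficients of $\rho(e)$, and $C$ generates $B$.

(2) The same formulas show that a coinvariant element commutes with $C$, so it is central. More generally, let $b\ne0$ span a subcomodule of $B$. By (1), $Nb$ is a subobject of $N$, and it is nonzero by faithfulness. So $b$ acts bijectively on $N$, and it has an inverse in $k[b]$. In particular, $B^{coH}$ is a field.

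(3) By (1), costable one-sided ideals are two-sided. If $H$ is pointed, a nonzero costable ideal contains a one-dimensional subcomodule, and we have just seen that this is spanned by a unit.

If $H$ is weakly finite, we use the counting argument of \cite[Section 3]{Skr1}. Every nonzero costable ideal $J$ satisfies $NJ=N$, so a product of two such ideals is nonzero. Let $I$ be a minimal nonzero costable ideal. Then $IJ=I$ for every nonzero costable ideal $J$. Choose a maximal ideal $Q$ of $B$ for which $\dim(I/IQ)/\dim(B/Q)$ is largest, and write this positive number as $m/l$. Since $IQ\neq I$, the costable ideal $\rho^{-1}(Q\ot H)\subseteq Q$ is zero.

By Nakayama's lemma, the right $B$-module $P=I^{\oplus l}$ has $m$ generators $p_1,\ldots,p_m$. By dimension, their images form a basis of $P/PQ$ over $B/Q$. The elements $\rho(p_i)$ generate $P\ot H$ over $B\ot H$, because $p\ot1=\rho(p_{(0)})(1\ot S(p_{(1)}))$. Their images therefore generate $(P/PQ)\ot H$, which is free of rank $m$ over $(B/Q)\ot H$. This last algebra embeds in a matrix algebra over $H$, so it is weakly finite, and the $m$ generators form a basis. Consequently $\sum p_ib_i=0$ implies $\rho(b_i)\in Q\ot H$, that is, $b_i=0$. Thus $P$ is free over $B$. Since $PI=P$, we conclude that $I=B$. \find

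\begin{rmk}
For $H$ weakly finite or pointed, the algebras in Theorem \ref{classification} are therefore exactly the finite-dimensional comodule algebras which have no nontrivial costable ideals and are generated by a nonzero central idempotent. Every simple Hopf module over such an algebra is faithful, by Lemma \ref{endo} (1).
\end{rmk}

\subsection{Comparison with subcentral idempotents}

\begin{thm}\label{comparison}
Let $M$ be a finite-dimensional simple partial comodule with triple $(B,e,N)$.
\begin{enumerate}
\item If $M\cong W\cten He'$, with $e'$ subcentral, then $B\cong A_{e'}$ as comodule algebras. In particular, there is an algebra map $B\to k$.
\item Suppose that $H$ is weakly finite or pointed. Then Conjecture \ref{conjA} holds for $H$. Moreover, $M$ is standard if and only if there is an algebra map $B\to k$.
\end{enumerate}
\end{thm}

\dem Let $e'$ be subcentral and put $A=A_{e'}$. The annihilator of a nonzero subobject of $W\cten H\subseteq W\ot H$ is a right coideal $J$ with $hJ=0$ for some $h\ne0$. By Lemma \ref{annihilator}, every such subobject is a faithful $A$-module.

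(1) Let $N'$ be the subcomodule of $W\cten H$ generated by $(W\cten H)e'$. It is finite-dimensional and stable under $e'$, so it is a subobject by Lemma \ref{endo} (1). It is faithful, and thus $A$ embeds in $\End(N')^{op}$ as the comodule subalgebra generated by $e'$. A subcomodule of $N'$ killed by $e'$ is also a subobject, and it is not faithful, so it is zero. Hence $(N',e')$ is a minimal admissible pair for $M$. By Proposition \ref{dilation} (2) it is isomorphic to $(N,e)$, and so $A\cong B$.

(2) Let $A$ be finite-dimensional and $W$ simple. By Theorem \ref{quoted}, $W\cten H$ is a simple Hopf module, and we saw that it is faithful. Then $(A,e',W\cten H)$ is a simple triple, and $W\cten He'$ is simple by Theorem \ref{classification}.

Finally, let $\chi:B\to k$ be an algebra map. Then $(\chi\ot\id)\rho:B\to H$ is a map of comodule algebras, which is injective by Proposition \ref{structure} (3). It identifies $e$ with a subcentral idempotent and $B$ with $A_e$. By Theorem \ref{quoted}, $N\cong W\cten H$ with $W$ simple, so $M$ is standard. The converse is (1). \find

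\section{Crossed products and simple partial comodules}

In this section $k$ is algebraically closed and $H$ is cocommutative, hence pointed.

\subsection{The cohomology class of a simple partial comodule}

The following proposition is parallel to the description of module categories in \cite{Ost,Gel}. We give a direct proof, which does not require $H$ to be finite-dimensional.

\begin{prop}\label{cleft}
The associated comodule algebra $B$ of a finite-dimensional simple partial comodule is isomorphic to $k\#_\omega L$, for a finite-dimensional Hopf subalgebra $L\subseteq H$ and a normalized $2$-cocycle $\omega$ on $L$.
\end{prop}

\dem By Proposition \ref{structure}, $B$ is simple in the category of Hopf modules with a left $B$-action and a right $H$-coaction. Its endomorphism algebra there is $B^{coH}=k$. Consider
\[
\beta:B\ot B\to B\ot H,\qquad \beta(a\ot b)=ab_{(0)}\ot b_{(1)}.
\]
Regard $B\ot H$ as a direct sum of copies of $B$, with both the action and the coaction on the first factor. The image of $\beta$ is a left submodule. By cocommutativity, the coaction sends $\beta(a\ot b)$ to $\beta(a_{(0)}\ot b_{(0)})\ot a_{(1)}b_{(1)}$, so the image is a subobject. It therefore equals $B\ot L$ for a finite-dimensional subspace $L\subseteq H$.

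This $L$ is the smallest subspace with $\rho(B)\subseteq B\ot L$, so it is a subcoalgebra containing $1$. The image of $\beta$ is stable under right multiplication by $\rho(B)$. Hence $b_{(0)}\ot lb_{(1)}\in B\ot L$ for $l\in L$ and $b\in B$, which gives $LL\subseteq L$. Being a finite-dimensional subbialgebra of $H$, $L$ is a Hopf subalgebra.

For a finite-dimensional Hopf algebra, a surjective canonical map is bijective \cite{KT}. So $\beta:B\ot B\to B\ot L$ is bijective, that is, $k\subseteq B$ is an $L$-Galois extension. The map $\beta$ is colinear for the coactions on the second factors, and the Krull--Schmidt theorem gives $B\cong L$ as comodules. A Galois extension with this normal basis property is a crossed product \cite{DT}. \find

For every finite-dimensional Hopf subalgebra $L$, fix one normalized cocycle $\omega$ in each class of $H^2(L,k)$. Call a nonzero central idempotent $e\in k\#_\omega L$ \emph{generating} if it lies in no subspace $k\#_\omega L'$ with $L'$ a proper Hopf subalgebra of $L$. Given such an $e$ and $g\in G(H)$, define
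\[
M(L,\omega,e,g)=(k\#_\omega L)\,e,\qquad \rho(b)=b_{(0)}\cdot e\ot g\,b_{(1)} .
\]

\begin{thm}\label{main}
Let $H$ be a cocommutative Hopf algebra over an algebraically closed field.
\begin{enumerate}
\item Each $M(L,\omega,e,g)$ is a simple partial comodule, and every finite-dimensional simple partial comodule is isomorphic to one of them.
\item We have $M(L,\omega,e,g)\cong M(L',\omega',e',g')$ if and only if $L=L'$, $\omega=\omega'$, the idempotents $e$ and $e'$ lie in the same orbit of $H^1(L,k)$, and $gG(L)=g'G(L)$.
\item The partial comodule $M(L,\omega,e,g)$ is standard if and only if the class of $\omega$ in $H^2(L,k)$ is trivial.
\end{enumerate}
\end{thm}

\dem (1) Put $B=k\#_\omega L$. By cocommutativity, its subcomodules are the subcoalgebras of $L$. Since $ab=\omega^{-1}(a_{(1)},b_{(1)})\,a_{(2)}\cdot b_{(2)}$, a subcoalgebra is closed under the twisted product exactly when it is closed under the product of $L$. So the costable unital subalgebras of $B$ correspond to the Hopf subalgebras of $L$, and $e$ is generating exactly when it satisfies condition (ii) of a simple triple.

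A nonzero subcomodule of $B$ contains an element of $G(L)$, which is a unit of $B$. Hence $B$ is a simple object of $\HM B$. So is the faithful Hopf module $B[g]$, obtained from $B$ by changing the coaction to $b\mapsto b_{(0)}\ot gb_{(1)}$. The morphisms $B[g]\to N$ correspond to the elements $n\in N$ with $\rho(n)=n\ot g$. As $H$ is pointed, every simple Hopf module is isomorphic to some $B[g]$. Moreover, $B[g]\cong B[g']$ exactly when $g'\in gG(L)$. Since $M(L,\omega,e,g)=B[g]e$, item (1) follows from Theorem \ref{classification} and Proposition \ref{cleft}.

(2) By Theorem \ref{classification}, we must decide when two triples $(B,e,B[g])$ and $(B',e',B'[g'])$ are isomorphic. The comodule $B$ determines $L$. By Example \ref{sweedler}, the comodule algebra $B$ determines the class of $\omega$, and its automorphism group is $H^1(L,k)$. Any isomorphism $B\to B'$ of comodule algebras carries $B[g]$ to $B'[g]$, so the only remaining condition is the one on the cosets.

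(3) If the partial comodule is standard, then $B$ embeds in $H$ as a comodule algebra, by Theorem \ref{comparison} (1). The image lies in $L$, because $\rho(B)\subseteq B\ot L$. By dimension $B\cong L$, and the class is trivial. Conversely, if the class is trivial, then $B\cong L$ has an algebra map to $k$, and Theorem \ref{comparison} (2) applies. \find

\subsection{Group algebras and $H^2_{par}(kG,k)$}

For $H=kG$, we have $L=kK$ with $K$ a finite subgroup. By Example \ref{partialfield}, Theorem \ref{main} takes the following form.

\begin{cor}\label{groups}
Let $G$ be any group. The finite-dimensional simple partial $kG$-comodules are classified by the following data:
\begin{enumerate}[(i)]
\item a partial action of $kG$ on $k$ whose subgroup $K$ is finite;
\item a class $[\omega]\in H^2_{par}(kG,k)$ for this partial action;
\item an $H^1_{par}(kG,k)$-orbit of nonzero central idempotents of $\underline{k\#_\omega kG}$ whose support generates $K$;
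\item a coset in $G/K$.
\end{enumerate}
The standard ones are those for which $[\omega]$ is trivial.
\end{cor}

The Schur multipliers used below can be found in \cite{Kar}.

\begin{cor}\label{small}
Conjecture \ref{conjB} holds for $\CC G$ if $G$ is abelian or has order less than $12$.
\end{cor}

\dem If $K$ is abelian, the homogeneous components of a central element of $B=\CC\#_\omega\CC K$ are central. So, if $B$ has a generating idempotent, it is commutative and admits an algebra map to $\CC$. The only nonabelian group of order less than $12$ with nontrivial multiplier is the dihedral group $D_8$. Its nontrivial twisted group algebra is $\CC D_{16}/(z+1)$, where $z$ is the central involution. Each reflection $s\in D_{16}$ is conjugate to $zs$. Hence the central elements of this algebra are supported on the rotations, and none of them is generating. \find

\begin{exmp}\label{tetra} {\bf (A counterexample to Conjecture \ref{conjB})}
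Let $G=A_4$ be the rotation group of a regular tetrahedron, and choose a lift $\sigma(g)\in SU(2)$ of each $g\in G$. This is an irreducible projective representation, and its cocycle $\omega$ represents the nontrivial element of $H^2(A_4,\CC^\times)\cong\ZZ/2$. We have
\[
B=\CC\#_\omega\CC A_4\cong M_2(\CC)\times M_2(\CC)\times M_2(\CC).
\]
The three factors correspond to the twists of $\sigma$ by the three characters of $A_4$. The central idempotent of the factor given by $\sigma$ is
\[
e=\frac16\sum_{g\in A_4}\tr(\sigma(g)^{-1})\;1\#g .
\]
The trace of $\sigma(g)$ is $\pm1$ on the eight elements of order three, and these generate $A_4$. So $e$ is generating. Identifying $Be$ with $M_2(\CC)$ by means of $\sigma$, we obtain the simple partial comodule
\[
M=M_2(\CC),\qquad \rho(m)=\frac16\sum_{g\in A_4}\tr\big(m\,\sigma(g)^{-1}\big)\,\sigma(g)\ot g .
\]
By Theorem \ref{main} (3), it is not standard. Therefore Conjecture \ref{conjB} is false.

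We can list all the exceptions for this group. The proper subgroups of $A_4$ are abelian and contribute none. The generating idempotents of $B$ are the three primitive central ones and their complements, and they form two orbits. So $\CC A_4$ has exactly two finite-dimensional simple partial comodules which are not standard, of dimensions $4$ and $8$. The standard ones have dimensions $1$, $2$, $3$, $10$ and $11$.
\end{exmp}

\begin{rmk}
The algebra $B$ of this example has no algebra map to $\CC$. By Theorem \ref{comparison} (1), Conjecture \ref{conjB} fails for every complex Hopf algebra with bijective antipode whose group of grouplike elements contains $A_4$.
\end{rmk}

\section{A cotensor product which is not simple}

We return to an arbitrary field $k$. By Theorem \ref{comparison}, a counterexample to Conjecture \ref{conjA} cannot be weakly finite. Skryabin showed that every finite-dimensional nonsemisimple Hopf algebra $R$ is contained in a Hopf algebra which is not flat over it \cite{Skr2}. We take from that work the idea of enlarging $R$ freely, so that a nonprojective module becomes a Hopf module. We need more than the failure of flatness, namely an embedding of the endomorphism algebra of that module into the Hopf algebra, and so we give the whole construction.

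Fix a finite-dimensional nonsemisimple Hopf algebra $R$ and the left $R$-module
\[
V=k\oplus(R\oplus k),
\]
where $k$ is the trivial module. Let $n=\dim V$, and let $\pi:R\to M_n(k)$ be the action in a basis adapted to this decomposition. For even $r\in\ZZ$, put $\pi_r=\pi\circ S^{-r}$. The transpose of a matrix $y$, with entries in any algebra, is denoted by $y^t$.

Let $K$ be the algebra generated by $R$ and by the entries of $n\times n$ matrices $x_r$, for $r\in\ZZ$, subject to the following relations in $M_n(k)\ot K$:
\begin{align}
x_r\,x_{r+1}^t&=1=x_{r+1}^t\,x_r &&(r\in\ZZ),\label{rel1}\\
x_r\,(\pi_r(a)\ot1)&=(\pi_r(a_{(1)})\ot a_{(2)})\,x_r &&(r\text{ even},\ a\in R).\label{rel2}
\end{align}

\begin{lemma}\label{hopfK}
The algebra $K$ is a Hopf algebra with bijective antipode. Its structure maps extend those of $R$, with $(\id\ot\Delta)(x_r)=x_r^{[1]}x_r^{[2]}$ and $(\id\ot S)(x_r)=x_{r+1}^t$.
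\end{lemma}

\dem The relations (\ref{rel1}) alone define the free product of $R$ with the free Hopf algebra with bijective antipode on a matrix coalgebra \cite{Tak1,Sch}. The relations (\ref{rel2}) are respected by the counit. They are respected by the comultiplication, since they imply
\[
x_r^{[1]}x_r^{[2]}(\pi_r(a)\ot1\ot1)=(\pi_r(a_{(1)})\ot a_{(2)}\ot a_{(3)})\,x_r^{[1]}x_r^{[2]} .
\]
For fixed $r$, the antipode axioms of $R$ show that (\ref{rel2}) is equivalent to each of the families
\begin{align*}
(1\ot a)\,x_r&=\pi_r(S(a_{(1)}))\,x_r\,\pi_r(a_{(2)}),\\
x_r^{-1}(1\ot S(a))&=\pi_r(S(a_{(1)}))\,x_r^{-1}\,\pi_r(a_{(2)}).
\end{align*}
Applied to the entries, $S$ carries the first family to the second, and the second to the first family for $r+2$. Hence the ideal of relations is stable under $S$ and $S^{-1}$. \find

The next proposition guarantees that the relations do not collapse $K$. It is proved in the appendix.

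\begin{prop}\label{representation}
There is a left $K$-module $U$ which contains a copy of the regular $R$-module.
\end{prop}

Put $D=\End_R(V)$, and let $I\subseteq D$ be the ideal of those maps which factor through a projective $R$-module. The trivial module is not projective, so $I\ne D$.

\begin{thm}\label{embedding}
Let $H=K^{cop}$. There is an injective algebra map $\iota:D\to H$ such that $\iota(D)$ and $\iota(I)$ are right coideals.
\end{thm}

\dem Write $x=x_0$. For a left $K$-module $Y$, let $Y_0$ be the same vector space with trivial $R$-action. Relation (\ref{rel2}) says that
\begin{equation}\label{intertwiner}
x:V\ot Y_0\longrightarrow V\ot Y
\end{equation}
is an isomorphism of $R$-modules.

For $b\in D$, put $\delta(b)=x^{-1}(b\ot1)x$. This element commutes with $\pi(R)\ot1$, so $\delta$ is an algebra map $D\to D\ot K$. Suppose that $b$ factors through a projective module $P$. By (\ref{intertwiner}) with $Y=K$, the endomorphism $\delta(b)$ of $V\ot K_0$ factors through $P\ot K$, which is projective. The coefficients of $\delta(b)$ are obtained by composing it with $R$-linear maps $V\to V\ot K_0$ and $V\ot K_0\to V$. Therefore $\delta(I)\subseteq I\ot K$.

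Let $\Lambda$ be a nonzero left integral in $R$. As $R$ is not semisimple, $\epsilon(\Lambda)=0$, and so $\Lambda V=\Lambda R=k\Lambda$ is one-dimensional. The algebra $D$ acts on this line by an algebra map $\chi:D\to k$. Define $\iota=(\chi\ot\id)\delta$. Write $\delta(b)=b_{(0)}\ot b_{(1)}$. From
\[
(\id\ot\Delta_K)\delta(b)=(x^{[2]})^{-1}\,\delta(b)^{[1]}\,x^{[2]}
\]
we get $\Delta_K\iota(b)=b_{(1)}\ot\iota(b_{(0)})$. Thus $\iota(D)$ and $\iota(I)$ are right coideals of $K^{cop}$.

Suppose that $\iota(b)=0$, and take $U$ as in Proposition \ref{representation}. Then $\delta(b)$ vanishes on $\Lambda V\ot U_0=\Lambda(V\ot U_0)$. By (\ref{intertwiner}), $b\ot1$ vanishes on $\Lambda(V\ot U)$, and hence on $\Lambda(V\ot R)$. So $\Lambda(bv\ot1)=0$ in $V\ot R$, for all $v\in V$. The map $R\ot V\to V\ot R$ given by $a\ot v\mapsto a_{(1)}v\ot a_{(2)}$ is bijective. It follows that $bv=0$ for all $v$, and $\iota$ is injective. \find

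\begin{thm}\label{notsimple}
Over every field, there are a Hopf algebra $H$ with bijective antipode and a subcentral idempotent $e\in H$ with the following properties. The algebra $A_e$ is finite-dimensional and, for the trivial one-dimensional $\ov H_e$-comodule $W$, the partial comodule $W\cten He$ has a nonzero proper partial subcomodule. In particular, Conjecture \ref{conjA} is false.
\end{thm}

\dem Choose $R$ with a central idempotent $f\neq0$ such that $\epsilon(f)=0$. In characteristic different from $2$, we can take the tensor product of Sweedler's four-dimensional Hopf algebra with $kC_2$, and $f=1\ot\frac12(1-c)$, where $c$ generates $C_2$. In characteristic $2$, we can take $R=kC_6$ and $f=c+c^2$, where $c$ has order three.

The map $\pi(f)$ is a central idempotent of $D$, and it is the projection of $V$ onto the projective module $Rf$. So $0\neq\pi(f)\in I$. With $H$ and $\iota$ as in Theorem \ref{embedding}, put
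\[
e=1-\iota(\pi(f)).
\]
This is a nonzero central idempotent of the right coideal subalgebra $\iota(D)$. Hence $e$ is subcentral and $A_e\subseteq\iota(D)$ is finite-dimensional.

The ideal $J=A_e\cap\iota(I)$ of $A_e$ is costable. It contains $1-e\neq0$ and does not contain $1$, so $e\notin J$. By Lemma \ref{annihilator}, $Je=eJ\ne0$. For $a\in A_e$ we have $\ov{a_{(1)}}\ot a_{(2)}=\ov1\ot a$ in $\ov H_e\ot H$. Therefore
\[
0\neq Je\subsetneq A_ee\subseteq W\cten He .
\]
Finally, $y_{(1)}e\ot y_{(2)}\in Je\ot H$ for $y\in Je$, so $Je$ is a partial subcomodule. \find

\begin{rmk}
By Lemma \ref{annihilator}, the proper ideal $J$ has zero left annihilator in $A_e$. Thus $A_e$ is a finite-dimensional right coideal subalgebra which is not Frobenius. So the conclusions of Theorem \ref{quoted} (1) and Proposition \ref{structure} (3) do not extend to arbitrary coideal subalgebras of finite dimension.
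\end{rmk}

\section{Conclusions and outlook}

\begin{itemize}
\item[-] For cocommutative Hopf algebras over an algebraically closed field, a class of degree two is the only ingredient missing from the construction of \cite{BHSV}. For a general finite-dimensional Hopf algebra, an explicit list requires knowing which comodule algebras without nontrivial costable ideals are generated by a central idempotent.
\item[-] Over a field which is not algebraically closed, the coinvariants of the associated algebra may form a proper field extension of $k$. One may look for a form of Theorem \ref{main} with cocycles taking values in that field.
\item[-] We have not classified simple partial comodules of infinite dimension. Our positive results also assume that the antipode is bijective.
\item[-] It would be useful to have a group-theoretic characterization of the finite groups $G$ for which no nontrivial class occurs in Corollary \ref{groups}.
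\end{itemize}

\appendix

\section{Construction of the module $U$}

In this appendix we prove Proposition \ref{representation}. All modules are left $R$-modules, and a module is \emph{trivial} if $R$ acts on it through $\epsilon$.

Let $\mathcal A$ be the class of finite-dimensional modules which are the direct sum of a projective module and a trivial one. It is closed under finite direct sums, direct summands and tensor products. We say that a module is \emph{of type $0$} if it is finite-dimensional and trivial, and \emph{of type $1$} if it belongs to $\mathcal A$. Types, and the superscripts $0$ and $1$ below, are read modulo $2$.

The dual $X^*$ of a module carries the action $(a\varphi)(v)=\varphi(S(a)v)$. As $S$ is bijective, there are modules $V_r$, for $r\in\ZZ$, with $V_0=V$ and $V_{r-1}=V_r^*$. We give them the bases obtained from that of $V$ by duality. For even $r$, the action on $V_r$ is $\pi_r$. Since $R$ is Frobenius, the decomposition of $V$ gives
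\[
V_r=V_r^0\oplus V_r^1,\qquad V_r^0\cong k,\qquad V_r^1\cong R\oplus k .
\]
Put $F_r(W)=V_r\ot W$ for even $r$, and $F_r(W)=W\ot V_r$ for odd $r$. Correspondingly, $F_r(W)=F_r^0(W)\oplus F_r^1(W)$. A linear map $f:F_r(W)\to F_r(W')$ is an $n\times n$ matrix of linear maps $f_{ij}:W\to W'$, and it has a transpose $f^t$.

\begin{lemma}\label{transpose}
Suppose that $r$ is even and $W$ is trivial, or that $r$ is odd and $W'$ is trivial. Then $f:F_r(W)\to F_r(W')$ is $R$-linear if and only if $f^t:F_{r-1}(W)\to F_{r-1}(W')$ is $R$-linear.
\end{lemma}

\dem Let $X=V_r$, with basis $v_i$ and dual basis $v^i$. We use the adjunctions
\begin{align*}
\Hom_R(Y,X\ot Z)&\cong\Hom_R(X^*\ot Y,Z),\\
\Hom_R(Y,Z\ot X^*)&\cong\Hom_R(Y\ot X,Z).
\end{align*}
For even $r$, the maps $f$ and $f^t$ correspond to
\[
v^i\ot v_j\ot w\mapsto f_{ij}w\qquad\text{and}\qquad w\ot v^i\ot v_j\mapsto f_{ij}w .
\]
For odd $r$, they correspond to
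\[
w\mapsto\sum f_{ij}w\ot v_i\ot v^j\qquad\text{and}\qquad w\mapsto\sum v_i\ot v^j\ot f_{ij}w .
\]
In each case the two maps differ only in the position of a trivial tensor factor. \find

\begin{lemma}\label{step}
Let $W$ be of type $r$, and let $\{s,s'\}=\{r,r-1\}$. Suppose that $F_s(W)=P\oplus Q$ as modules, with $F_s^r(W)\subseteq Q$. Then there are a module $W'$ of type $r+1$ and an $R$-linear map $f:F_s(W)\to F_s(W')$ such that
\begin{enumerate}[(i)]
\item $\ker f=P$, and the $R$-linear map $f^t:F_{s'}(W)\to F_{s'}(W')$ is injective;
\item the images of $f$ and $f^t$ have module complements which contain $F_s^{r+1}(W')$ and $F_{s'}^{r+1}(W')$, respectively.
\end{enumerate}
If $r$ is even, $W'$ can be chosen to contain a copy of $R$.
\end{lemma}

\dem For any integer $j$, every $Y\in\mathcal A$ is a direct summand of $F_j^r(Z)$ for some $Z$ of type $r+1$. Indeed, if $r$ is even we take $Z=Y\oplus R$. If $r$ is odd, then $F_j^1(k^m)\cong(R\oplus k)^m$, and we take $Z=k^m$ with $m$ large. Choose in this way split monomorphisms
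\[
g_1:Q\to F_s^r(Z_1)\subseteq F_s(Z_1),\qquad g_2:F_{s'}(W)\to F_{s'}^r(Z_2)\subseteq F_{s'}(Z_2).
\]
Let $q$ be the projection of $F_s(W)$ onto $Q$ along $P$, and put
\[
W'=Z_1\oplus Z_2,\qquad f=(g_1q,\ g_2^tq).
\]
Both $f$ and $f^t$ are $R$-linear, by Lemma \ref{transpose}.

The map $f$ kills $P$, and the component of $f|_Q$ in $F_s^r(Z_1)$ is $g_1$. Projecting onto this component and applying a left inverse of $g_1$, we obtain a left inverse of $f|_Q$. Its kernel is a complement of the image of $f$ and contains $F_s^{r+1}(W')$.

Since $q$ is the identity on $F_s^r(W)$, the matrices $g_2^tq$ and $g_2^t$ have the same columns in the positions belonging to $V^r$. Hence the component of $f^t$ in $F_{s'}^r(Z_2)$ is $g_2$, and the same argument applies to $f^t$. \find

\prove{Proposition \ref{representation}} A \emph{word} is a finite sequence of integers $w=r_m\cdots r_1$ with $r_i\equiv i-1 \pmod 2$, and $|w|=m$ is its length. Thus $rw$ is a word exactly when $r\equiv|w|$. For fixed $w$, the pairs $\{r,r-1\}$ with $r\equiv|w|$ form a partition of $\ZZ$.

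\medskip
\emph{Step 1: leading terms.} We construct nonzero modules $W_w$ of type $|w|$, and decompositions
\[
F_s(W_w)=P_{s,w}\oplus Q_{s,w},\qquad F_s^{|w|}(W_w)\subseteq Q_{s,w}\qquad(s\in\ZZ).
\]
For $r\equiv|w|$ and $s\in\{r,r-1\}$, we also construct $R$-linear maps $d_s:F_s(W_w)\to F_s(W_{rw})$ such that
\begin{enumerate}[(a)]
\item the matrices of $d_r$ and $d_{r-1}$ on $W_w$ are transposes of each other;
\item $d_s$ kills $P_{s,w}$ and maps $Q_{s,w}$ isomorphically onto $P_{s,rw}$;
\item $P_{j,rw}=0$ for $j\notin\{r,r-1\}$.
\end{enumerate}
For the empty word, take $W_\emptyset=k$ and $P_{s,\emptyset}=0$ for all $s$.

Suppose that $W_w$ and its decompositions are given, and let $r\equiv|w|$. If $w$ is nonempty, its leftmost letter $r'$ has the opposite parity to $r$, so $\{r',r'-1\}\ne\{r,r-1\}$. By (c), we can in all cases write $\{r,r-1\}=\{s,s'\}$ with $P_{s',w}=0$. We call $s$ the \emph{chosen index} of $(r,w)$. Apply Lemma \ref{step} to the decomposition of $F_s(W_w)$, and put $W_{rw}=W'$, $d_s=f$ and $d_{s'}=f^t$. Let $P_{s,rw}$ and $P_{s',rw}$ be the images of these maps, with the complements given by the lemma. This completes the induction.

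Let $U^0$ and $U^1$ be the direct sums of the $W_w$ over the words of even and of odd length. Both have countably infinite dimension, $U^0$ is trivial, and $U^1$ contains a copy of $R$. Put $\Omega=U^0\oplus U^1$, and let $\Omega_{<m}$ be the sum of the $W_w$ with $|w|<m$.

\medskip
\emph{Step 2: correction terms.} We define $R$-linear maps $\theta_s:F_s(\Omega)\to F_s(\Omega)$ which exchange $F_s(U^0)$ and $F_s(U^1)$, satisfy the analogue of (a), and are such that
\begin{equation}\label{lower}
(\theta_s-d_s)F_s(W_w)\subseteq F_s(\Omega_{<|w|}).
\end{equation}
We proceed by induction on $|w|$. Let $r\equiv|w|$, and let $s$ be the chosen index of $(r,w)$. On $Q_{s,w}$, put $\theta_s=d_s$. Suppose that $P_{s,w}\ne0$, and let $w'$ be $w$ without its leftmost letter. Every $p\in P_{s,w}$ equals $d_sq$ for a unique $q\in Q_{s,w'}$. By induction, $\theta_sq=p+y$ with $y\in F_s(\Omega_{<|w'|})$, and we set
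\begin{equation}\label{correction}
\theta_sp=q-\theta_sy .
\end{equation}
This expression is $R$-linear in $p$, has the required parity and lies in $F_s(\Omega_{<|w|})$. For the other index $s'$, define $\theta_{s'}$ on $F_{s'}(W_w)$ as the transpose of $\theta_s$. It is $R$-linear by Lemma \ref{transpose}, and it satisfies (\ref{lower}) by (a).

We claim that $\theta_s^2=\id$ for every $s\in\ZZ$. Let $0\neq q\in Q_{s,w'}$. Then $d_sq$ is a nonzero element of some $P_{s,w}$. So $s$ is a chosen index at $w$, and (\ref{correction}) gives $\theta_s^2q=q$. Consequently $\theta_s^2$ also fixes $\theta_sq$. By (b), (c), (\ref{lower}) and induction on the length, the spaces $Q_{s,w'}$ and $\theta_sQ_{s,w'}$ together span $F_s(\Omega)$. This proves the claim.

\medskip
\emph{Step 3: the action of $K$.} Let $u_r:F_r(U^r)\to F_r(U^{r+1})$ be the restriction of $\theta_r$. Its inverse is the restriction of $\theta_r$ to $F_r(U^{r+1})$, which is $u_{r+1}^t$ by the analogue of (a). For even $r$, the map $u_r:V_r\ot U^0\to V_r\ot U^1$ is $R$-linear.

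Choose a linear bijection between $U^0$ and $U=U^1$. The $u_r$ become matrices over $\End(U)$ which satisfy (\ref{rel1}). Since $U^0$ is trivial, they also satisfy (\ref{rel2}) for the given action of $R$ on $U$. Hence $x_r\mapsto u_r$ makes $U$ a $K$-module, and it contains a copy of the regular $R$-module. \find

\end{document}
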